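\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\lara}[1]{\langle #1 \rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Hyperbolic systems with multiplicities: a short proof]{A short proof of well-posedness for hyperbolic systems with multiplicities and smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Garetto and J\"ah on weakly hyperbolic systems with time-dependent coefficients. Under the Kinoshita--Spagnolo condition on the eigenvalues and Levi-type conditions, the Cauchy problem is well-posed in every Gevrey class if the coefficients are smooth, and in $C^\infty$ if they are analytic. The quasi-symmetriser and the decomposition into zones are replaced by Lagrange interpolation at points lying within a bounded distance of the eigenvalues. One energy, with no small parameter, gives both statements.
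\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{array}{l}
D_tu-A(t,D_x)u=0,\quad (t,x)\in[0,T]\times\R^n,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
for a $\C^m$-valued function $u$. Here $D=-\ii\partial$, and the entries of the $m\times m$ matrix $A(t,\xi)$ are polynomials of degree at most one in $\xi$, with coefficients in $C^\infty([0,T])$. The eigenvalues of $A(t,\xi)$ are supposed to be real, and we label them $\tau_1\le\dots\le\tau_m$. We write $f\prec g$ when $f\le Cg$ with $C$ independent of $t$ and $\xi$. The eigenvalues may coincide, subject to the condition
\begin{equation}\label{KS}
\tau_j^2+\tau_k^2\prec(\tau_j-\tau_k)^2,\qquad j\ne k.
\end{equation}
As usual, $\lara{\xi}=(1+|\xi|^2)^{1/2}$, and the Gevrey class $\gamma^s(\R^n)$, $s\ge1$, consists of the smooth functions satisfying an estimate $|\partial^\alpha f|\le C^{|\alpha|+1}(\alpha!)^s$ on each compact set.

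The model case is $\partial_t^2u=a(t)\partial_x^2u$ with $a\ge0$. Colombini, Jannelli and Spagnolo \cite{CJS} proved well-posedness in all Gevrey classes for smooth $a$, and in $C^\infty$ for analytic $a$. Smoothness of $a$ is not enough for $C^\infty$ well-posedness \cite{CS}. For equations of higher order, condition \eqref{KS} goes back to Colombini and Orr\`u \cite{CO}. Kinoshita and Spagnolo \cite{KS} combined it with the quasi-symmetriser of D'Ancona and Spagnolo \cite{DS} to treat non-analytic coefficients, and Garetto and Ruzhansky \cite{GR13} added lower order terms and several space variables. The corresponding theorem for systems is due to Garetto and J\"ah \cite{GJ}. See \cite{GR17} for analytic systems under different hypotheses.

The proof in \cite{GJ} builds on \cite{KS,GR13}. It needs the algebra of the quasi-symmetriser, its near diagonality and an integral estimate for its time derivative. The lower order terms are estimated through a recursive decomposition of $\C^{m^2}$ into zones, and for analytic coefficients two energies are used in alternation. Our purpose is to prove the same theorem without these tools. We use no result from the theory of weakly hyperbolic equations, only textbook real and complex analysis.

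\subsection{Results and scheme of the proof}

Let $\adj$ denote the adjugate matrix, and put
\[
p(z)=\det(zI-A)=\sum_{h=0}^mc_hz^{m-h},\qquad
\adj(zI-A)=\sum_{h=0}^{m-1}\bA_hz^{m-1-h}.
\]
The coefficients $c_h$ and $\bA_h$ are polynomials of degree at most $h$ in $\xi$, and $c_h$ is real. The lower order terms produced by the block Sylvester reduction of \eqref{CP} are, by definition in \cite[Section 3]{GJ}, the entries of $\lara{\xi}^{l-m}\bB_l$, where
\begin{equation}\label{Bl}
\bB_l=\sum_{h=0}^{m-1-l}\binom{m-1-h}{l-1}\bA_h\,D_t^{m-l-h}A,\qquad l=1,\dots,m-1.
\end{equation}
Let $\sigma_h^{(m-1)}(\pi_i\tau)$ be $(-1)^h$ times the $h$-th elementary symmetric function of the $\tau_j$ with $j\ne i$. The Levi-type conditions are
\begin{equation}\label{Levi}
\|\bB_l\|^2\prec\sum_{i=1}^m|\sigma_{m-l}^{(m-1)}(\pi_i\tau)|^2,\qquad l=1,\dots,m-1.
\end{equation}
Dividing by $\lara{\xi}^{2(m-l)}$ gives the form used in \cite{GJ}, which is written in terms of the rescaled eigenvalues $\lambda=\tau/\lara{\xi}$.

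\begin{theorem}\label{thm1}
Suppose that, for some $R\ge0$, conditions \eqref{KS} and \eqref{Levi} hold for $t\in[0,T]$ and $|\xi|\ge R$.
\begin{enumerate}[\rm(i)]
\item For every $s\ge1$ and every $u_0\in\gamma^s(\R^n)^m$, problem \eqref{CP} has exactly one solution $u\in C^1([0,T],\gamma^s(\R^n))^m$.
\item If the coefficients of $A$ are analytic on $[0,T]$, then for every $u_0\in C^\infty(\R^n)^m$ it has exactly one solution $u\in C^1([0,T],C^\infty(\R^n))^m$.
\end{enumerate}
\end{theorem}

There is a second formulation in terms of the diagonal entries of the symmetriser, which up to a constant factor are $q_{ll}=\sum_i|\sigma_{m-l}^{(m-1)}(\pi_i\lambda)|^2$.

\begin{theorem}\label{thm2}
Theorem \ref{thm1} remains true if \eqref{Levi} is replaced by
\begin{equation}\label{Levi2}
\max_{1\le k\le m-1}\|\lara{\xi}^{-1}D_t^kA\|^2\prec q_{ll},\qquad l=1,\dots,m-1.
\end{equation}
\end{theorem}

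These statements contain Theorems 1.1, 1.2 and 6.4 of \cite{GJ}. The proof has five steps.

\begin{enumerate}[{\quad Step~}1.]
\item Replace the eigenvalues by distinct points $z_1,\dots,z_m\in\C$, smooth in $t$, with $|z_k-\tau_k|\prec1$ (Section \ref{sec:roots}).
\item Derive an equation of order $m$ for $\widehat u$, and diagonalise it by interpolation at these points (Section \ref{sec:red}).
\item Show that the Euclidean norm of the new unknowns grows at a rate $\prec1+K$ (Section \ref{sec:energy}), where
\begin{equation}\label{K}
K(t,\xi)=\sum_{h=1}^m\frac{|\partial_tc_h(t,\xi)|}{1+|c_h(t,\xi)|}.
\end{equation}
\item Estimate $\int_0^TK\,dt$ by counting intervals of monotonicity (Section \ref{sec:coeff}).
\item Invert the Fourier transform (Section \ref{sec:wp}).
\end{enumerate}

Several of the ingredients are known. The reduction by the adjugate is from \cite{DS}, and is the one used in \cite{GJ}. Diagonalisation by the Vandermonde matrix of separated approximate roots appears in Colombini and Kinoshita \cite{CK} and in Garetto and Ruzhansky \cite{GR12}. Proposition \ref{prop:diag} is their computation, written as an interpolation formula. Energies made from the factors of the characteristic polynomial go back to Peyser \cite{Pe}. For related methods based on the roots, and for conditions in the form of logarithmic integrals, see \cite{CO,DK,CT,CGOT}. Lemma \ref{lem:var} is an elementary substitute for the estimates of logarithmic derivatives in \cite{CJS}.

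The proof is shortened by two observations. First, under \eqref{KS} the logarithmic derivative of an eigenvalue of modulus at least one is bounded by a multiple of $K$, and the other eigenvalues can be replaced by constants. Second, the Levi-type conditions bound the interpolation coefficients of the lower order terms directly, so no zones are needed.

\section{The separated roots}\label{sec:roots}

In Sections \ref{sec:roots}--\ref{sec:energy} the frequency $\xi$ is a parameter, with $|\xi|\ge R$ unless otherwise stated. Let $e_h$ be the $h$-th elementary symmetric function of $|\tau_1|,\dots,|\tau_m|$, with $e_0=1$. Then $|c_h|\le e_h$, and
\begin{equation}\label{gen}
\prod_{j=1}^m(r+|\tau_j|)=\sum_{h=0}^me_hr^{m-h}.
\end{equation}
Fix a real function $\theta\in C^\infty(\R)$ with $\theta(y)=0$ for $|y|\le1$ and $\theta(y)=y$ for $|y|\ge2$, and set
\[
z_k=\theta(\tau_k)+\ii k,\qquad k=1,\dots,m.
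\]
Clearly
\begin{equation}\label{basic}
|z_k-\tau_k|\prec1,\qquad |z_k|\ge1,\qquad |z_k-z_j|\ge1\quad(j\ne k).
\end{equation}

\begin{lemma}\label{lem:roots}
The $z_k$ are smooth in $t$, and for $j\ne k$
\begin{align}
|z_k|+|\tau_j|+|\tau_k|&\prec|z_k-z_j|,\label{sep}\\
|\partial_tz_k|&\prec K\,|z_k-z_j|.\label{speed}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{KS} and \eqref{basic} we have $|\tau_j|+|\tau_k|\prec|\tau_k-\tau_j|\prec|z_k-z_j|$ and $|z_k|\prec1+|\tau_k|$. This gives \eqref{sep}.

The ordered eigenvalues are continuous in $t$. On the open set where $|\tau_k|<1$, the function $z_k$ is constant. On the open set where $\tau_k\ne0$, this root is simple by \eqref{KS}, hence smooth. So $z_k$ is smooth, and it suffices to prove \eqref{speed} where $r:=|\tau_k|\ge1$. There \eqref{KS} and \eqref{gen} give, for each $h=1,\dots,m$,
\[
(1+|c_h|)r^{m-h}\le r^m+e_hr^{m-h}\le\prod_{j=1}^m(r+|\tau_j|)
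\prec r\prod_{j\ne k}|\tau_k-\tau_j|=r\,|\partial_zp(\tau_k)|.
\]
Differentiating $p(\tau_k)=0$ with respect to $t$, we obtain
\[
|\partial_t\tau_k|\le\sum_{h=1}^m\frac{|\partial_tc_h|\,r^{m-h}}{|\partial_zp(\tau_k)|}\prec K\,|\tau_k|.
\]
Since $\theta'$ is bounded, \eqref{speed} now follows from \eqref{sep}.
\end{proof}

\section{Reduction to diagonal form}\label{sec:red}

Let $v(t)\in\C^m$ be a solution of $D_tv=A(t,\xi)v$. For a polynomial $F(z)=\sum_lF_l(t)z^l$ with scalar or matrix coefficients, we write
\[
F[v]=\sum_lF_l(t)D_t^lv.
\]

\subsection{The equation of order $m$}

Put $G(z)=\adj(zI-A)$, so that $G(z)(zI-A)=p(z)I$. Expanding $G[D_tv-Av]=0$ by the Leibniz rule, we get
\begin{equation}\label{scalar}
p[v]=B[v],\qquad
B(z)=\sum_{k=1}^{m-1}\frac1{k!}\,\partial_z^kG(z)\,D_t^kA=\sum_{l=1}^{m-1}\bB_lz^{l-1},
\end{equation}
with $\bB_l$ as in \eqref{Bl}.

\subsection{The new unknowns}

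Define
\[
P(z)=\prod_{k=1}^m(z-z_k),\qquad P_j(z)=\prod_{k\ne j}(z-z_k),\qquad w_j=P_j[v]\in\C^m.
\]
If $F$ has degree less than $m$, Lagrange interpolation at $z_1,\dots,z_m$ gives
\begin{equation}\label{lag}
F[v]=\sum_{k=1}^m\frac{F(z_k)}{P_k(z_k)}\,w_k.
\end{equation}

\begin{proposition}\label{prop:diag}
For $j=1,\dots,m$,
\begin{equation}\label{diag}
\begin{split}
D_tw_j-z_jw_j={}&-\sum_{k\ne j}\frac{D_tz_k}{z_j-z_k}(w_j-w_k)\\
&-\sum_{k=1}^m\frac{p(z_k)}{P_k(z_k)}w_k+\sum_{k=1}^m\frac{B(z_k)}{P_k(z_k)}w_k.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We have $D_tw_j=(D_tP_j)[v]+(zP_j)[v]$ and $zP_j=z_jP_j+P$. By \eqref{scalar}, therefore,
\[
D_tw_j-z_jw_j=(D_tP_j)[v]+(P-p)[v]+B[v].
\]
The first sum in \eqref{diag} comes from the identity
\[
D_tP_j=-\sum_{k\ne j}(D_tz_k)\frac{P_j}{z-z_k}=-\sum_{k\ne j}(D_tz_k)\frac{P_j-P_k}{z_j-z_k}.
\]
The other two come from \eqref{lag}, since $P-p$ and $B$ have degree less than $m$ and $P(z_k)=0$.
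\end{proof}

\subsection{The case $m=2$}

As an illustration, for $m=2$ we have $w_1=D_tv-z_2v$, $w_2=D_tv-z_1v$ and $B=D_tA$, so that
\[
B[v]=\frac{D_tA}{z_1-z_2}\,(w_1-w_2).
\]
Condition \eqref{Levi} reads $\|D_tA\|\prec|\tau_1|+|\tau_2|$. By \eqref{sep}, the matrix in front of $w_1-w_2$ is then bounded.

\section{Energy estimate}\label{sec:energy}

Our energy is $E=\sum_j|w_j|^2$. We bound the coefficients in the three sums on the right of \eqref{diag}. For the last two we use the following consequence of \eqref{sep}:
\begin{equation}\label{Pk}
\prod_{j\ne k}(|z_k|+|\tau_j|)\prec|P_k(z_k)|.
\end{equation}

\subsection{First term}
By \eqref{speed}, $|D_tz_k|/|z_j-z_k|\prec K$.

\subsection{Second term}
By \eqref{basic} and \eqref{Pk},
\[
|p(z_k)|=|z_k-\tau_k|\prod_{j\ne k}|z_k-\tau_j|\prec|P_k(z_k)|.
\]

\subsection{Third term}
Condition \eqref{Levi} implies $\|\bB_l\|\prec e_{m-l}$, and \eqref{basic} implies $|\tau_k|\prec|z_k|$. Hence, by \eqref{gen} and \eqref{Pk},
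\[
\|B(z_k)\|\prec\sum_{l=1}^{m-1}e_{m-l}|z_k|^{l-1}
\le\frac1{|z_k|}\prod_{j=1}^m(|z_k|+|\tau_j|)\prec|P_k(z_k)|.
\]

\subsection{The estimate}

\begin{proposition}\label{prop:energy}
There is a constant $C$ such that, for all $\xi\in\R^n$ and $t,t'\in[0,T]$, every solution of $D_tv=A(t,\xi)v$ satisfies
\[
|v(t)|\le C\lara{\xi}^{m-1}\exp\Big(C\int_0^TK(y,\xi)\,dy\Big)\,|v(t')|.
\]
\end{proposition}

\begin{proof}
For $|\xi|\le R$ the matrix $A$ is bounded and Gronwall's lemma applies. Let $|\xi|\ge R$. The term $z_jw_j$ in \eqref{diag} contributes $-2j|w_j|^2$ to $\partial_t|w_j|^2$, so the three bounds above give
\[
|\partial_tE|\prec(1+K)E.
\]
By Gronwall's lemma, it remains to check that $|v|\prec E^{1/2}\prec\lara{\xi}^{m-1}|v|$. The first inequality is \eqref{lag} with $F=1$, because $|P_k(z_k)|\ge1$. The second holds because $|z_k|\prec\lara{\xi}$ and, by repeated differentiation of the system, $|D_t^lv|\prec\lara{\xi}^l|v|$ for $l<m$.
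\end{proof}

\section{Estimates for the coefficients}\label{sec:coeff}

The next lemma applies to each $c_h$, and so bounds the integral of $K$.

\begin{lemma}\label{lem:var}
Let $f(t,\xi)=\sum_{|\alpha|\le m}f_\alpha(t)\xi^\alpha$ with real $f_\alpha\in C^\infty([0,T])$, and let
\[
J(\xi)=\int_0^T\frac{|\partial_tf(t,\xi)|}{1+|f(t,\xi)|}\,dt.
\]
\begin{enumerate}[\rm(i)]
\item For every $\delta>0$ we have $J(\xi)\le C_\delta\lara{\xi}^\delta$.
\item If the $f_\alpha$ are analytic on $[0,T]$, then $J(\xi)\prec\log(1+\lara{\xi})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an interval $H$ splits into $N$ intervals on each of which the real $C^1$ function $g$ is monotone. The substitution $y=g(t)$ gives
\begin{equation}\label{mono}
\int_H\frac{|g'|}{1+|g|}\,dt\le2N\log\big(1+\max_H|g|\big).
\end{equation}

(i) Fix an integer $k\ge m/\delta$, and cut $[0,T]$ into $\lceil\lara{\xi}^\delta\rceil$ equal intervals. On each such interval $H$, let $g$ be the Taylor polynomial of degree $k$ of $f(\cdot,\xi)$ at the left endpoint. Then
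\[
|f-g|+|\partial_tf-g'|\prec\lara{\xi}^{m-k\delta}\le1,
\qquad\text{so}\qquad
\frac{|\partial_tf|}{1+|f|}\prec1+\frac{|g'|}{1+|g|}\quad\text{on }H.
\]
Now $|g|\prec\lara{\xi}^m$, and \eqref{mono} applies to $g$ with $N=k$. Summing over the intervals gives $J\prec\lara{\xi}^\delta\log(1+\lara{\xi})$. This suffices, since $\delta$ is arbitrary.

(ii) For every $\xi$, the function $\partial_tf(\cdot,\xi)$ lies in the finite-dimensional space $\mathcal V$ spanned by the $f_\alpha'$. By \eqref{mono}, it is enough to bound the number of zeros in $[0,T]$ of the non-zero elements of $\mathcal V$. If there were no bound, we could find unit vectors $g_\nu\in\mathcal V$ with at least $\nu$ zeros. A subsequence would converge to some non-zero $g\in\mathcal V$, uniformly on a complex neighbourhood of $[0,T]$. By Hurwitz's theorem, its terms would eventually have no more zeros in $[0,T]$ than $g$ has, counted with multiplicity. This is a contradiction.
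\end{proof}

\section{Well-posedness results}\label{sec:wp}

For $\zeta\in\C^n$, let $\Phi(t,t',\zeta)$ be the matrix solution of $D_t\Phi=A(t,\zeta)\Phi$ with $\Phi(t',t',\zeta)=I$. It is entire in $\zeta$, and Gronwall's lemma gives
\begin{equation}\label{type}
\|\Phi(t,t',\zeta)\|\le Ce^{L|\zeta|}
\end{equation}
for some $L$. At real frequencies, Proposition \ref{prop:energy} and Lemma \ref{lem:var} give, uniformly in $t$ and $t'$,
\begin{equation}\label{Phi}
\|\Phi(t,t',\xi)\|\le
\begin{cases}
C_\delta\exp(C_\delta\lara{\xi}^\delta)&\text{for every $\delta>0$},\\
C\lara{\xi}^\kappa&\text{for some $\kappa$, if the coefficients are analytic}.
\end{cases}
\end{equation}
The passage from these bounds to well-posedness is standard. We include it in order to cover data without compact support and the case $s=1$. It uses three textbook facts, in which $\varrho>1$.

\begin{enumerate}[(a)]
\item The compactly supported functions in $\gamma^\varrho(\R^n)$ are dense in $C_c^\infty(\R^n)$. There is one of them, $\psi$, whose translates $\psi_\nu=\psi(\cdot-\nu)$, $\nu\in\Z^n$, sum to $1$. See \cite[Chapter 1]{Ro}.
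\item If $f$ is supported in a ball of radius $d$ and $|\partial^\alpha f|\le Ma^{|\alpha|}(\alpha!)^\varrho$ for all $\alpha$, then $|\widehat f(\xi)|\le CM\exp(-c|\xi|^{1/\varrho})$, where $C,c>0$ depend only on $n,\varrho,d,a$. This is integration by parts; see \cite[Theorem 1.6.1]{Ro}.
\item An entire function $F$ on $\C^n$ which is $O(e^{d|\zeta|})$ and is bounded on $\R^n$ is the Fourier transform of a distribution supported in $\{|x|\le d\}$. Indeed, the Phragm\'en--Lindel\"of principle for $z\mapsto F(\xi+z\eta)$ gives $|F(\xi+\ii\eta)|\le e^{d|\eta|}\sup_{\R^n}|F|$, so the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho} applies.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm1}]
In case (i) put $\varrho=s+1$ and $X=\gamma^\varrho(\R^n)^m$. In case (ii) put $\varrho=2$ and $X=C^\infty(\R^n)^m$. In both cases $u_0\in X$.

\emph{Existence.} Let $f\in X$ be supported in a ball of radius $d$. The function $\Phi(t,0,\xi)\widehat f(\xi)$ decreases rapidly in $\xi$, uniformly in $t$. In case (i) this follows from (b) and \eqref{Phi} with $\delta<1/\varrho$, and in case (ii) from the polynomial bound in \eqref{Phi}. Its inverse Fourier transform $S(t)f$ is thus a smooth solution with datum $f$. By \eqref{type} and (c), applied after a translation, $S(t)f$ is supported in the concentric ball of radius $d+L$. Consequently the sum
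\begin{equation}\label{sum}
u(t)=\sum_{\nu\in\Z^n}S(t)(\psi_\nu u_0)
\end{equation}
is locally finite, and defines a solution of \eqref{CP} in $C^1([0,T],C^\infty(\R^n))^m$.

\emph{Uniqueness.} Let $u\in C^1([0,T],C^\infty(\R^n))^m$ be a solution with $u(0)=0$. Fix $t'\in[0,T]$ and a compactly supported $f\in X$, and define $g$ by
\[
\widehat g(t,\xi)=\Phi(t',t,\xi)^*\widehat f(\xi).
\]
The entire function $\Phi(t',t,\bar\zeta)^*$ also satisfies \eqref{type} and \eqref{Phi}. As before, $g$ is smooth and is supported in a compact set independent of $t$. Moreover $D_tg=A(t,D_x)^*g$ and $g(t')=f$. Hence $(u(t),g(t))_{L^2}$ is constant in $t$, and $(u(t'),f)_{L^2}=0$. By (a), $u(t')=0$. This completes the proof of (ii).

\emph{Gevrey regularity.} Let $H\subset\R^n$ be compact. Only a finite set of indices $\nu$, independent of the datum, contributes to \eqref{sum} on $[0,T]\times H$. Let $H'$ be the union of the supports of these $\psi_\nu$, and put
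\[
M(f)=\sup_\alpha\,\sup_{H'}\frac{|\partial^\alpha f|}{(\alpha!)^{s+1}}.
\]
By the Leibniz rule, (b) and \eqref{Phi}, the solution with datum $f\in X$ is bounded on $[0,T]\times H$ by $C\,M(f)$, with $C$ independent of $f$. By uniqueness, $\partial_x^\beta u$ is the solution with datum $\partial^\beta u_0$. Since $u_0\in\gamma^s(\R^n)^m$ and $(\alpha+\beta)!\le2^{|\alpha|+|\beta|}\alpha!\,\beta!$, there is $a>0$ such that
\[
|\partial^{\alpha+\beta}u_0|\le a^{|\alpha|+|\beta|+1}(\alpha!\,\beta!)^s\quad\text{on }H'.
\]
As $a^{|\alpha|}/\alpha!\le e^{na}$, it follows that
\[
\sup_{[0,T]\times H}|\partial_x^\beta u|\le C\,M(\partial^\beta u_0)\le Ce^{na}a^{|\beta|+1}(\beta!)^s.
\]
By the system, $\partial_tu$ and $\partial_t^2u$ satisfy estimates of the same form. Therefore $u\in C^1([0,T],\gamma^s(\R^n))^m$, which proves (i) for every $s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
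In \eqref{Bl} we have $\|\bA_h\|\prec\lara{\xi}^h\le\lara{\xi}^{m-1-l}$. Hence \eqref{Levi2} gives
\[
\|\bB_l\|^2\prec\lara{\xi}^{2(m-l)}\max_{1\le k\le m-1}\|\lara{\xi}^{-1}D_t^kA\|^2\prec\lara{\xi}^{2(m-l)}q_{ll}.
\]
This is \eqref{Levi}, so Theorem \ref{thm1} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGOT}
F.~Colombini, T.~Gramchev, N.~Orr\`u and G.~Taglialatela,
\emph{On some hyperbolic equations of third order},
Ann. Mat. Pura Appl. (2022), doi:10.1007/s10231-022-01236-4.

\bibitem{CJS}
F.~Colombini, E.~Jannelli and S.~Spagnolo,
\emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{10} (1983), 291--312.

\bibitem{CK}
F.~Colombini and T.~Kinoshita,
\emph{On the Gevrey well posedness of the Cauchy problem for weakly hyperbolic equations of higher order},
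J. Differential Equations \textbf{186} (2002), 394--419.

\bibitem{CO}
F.~Colombini and N.~Orr\`u,
\emph{Well-posedness in $C^\infty$ for some weakly hyperbolic equations},
J. Math. Kyoto Univ. \textbf{39} (1999), 399--420.

\bibitem{CS}
F.~Colombini and S.~Spagnolo,
\emph{An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$},
Acta Math. \textbf{148} (1982), 243--253.

\bibitem{CT}
F.~Colombini and G.~Taglialatela,
\emph{Well-posedness for hyperbolic higher order operators with finite degeneracy},
J. Math. Kyoto Univ. \textbf{46} (2006), 833--877.

\bibitem{DK}
P.~D'Ancona and T.~Kinoshita,
\emph{On the wellposedness of the Cauchy problem for weakly hyperbolic equations of higher order},
Math. Nachr. \textbf{278} (2005), 1147--1162.

\bibitem{DS}
P.~D'Ancona and S.~Spagnolo,
\emph{Quasi-symmetrization of hyperbolic systems and propagation of the analytic regularity},
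Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 169--185.

\bibitem{GJ}
C.~Garetto and C.~J\"ah,
\emph{Well-posedness of hyperbolic systems with multiplicities and smooth coefficients},
Math. Ann. \textbf{369} (2017), 441--485. Numbering as in arXiv:1603.03602.

\bibitem{GR12}
C.~Garetto and M.~Ruzhansky,
\emph{On the well-posedness of weakly hyperbolic equations with time-dependent coefficients},
J. Differential Equations \textbf{253} (2012), 1317--1340.

\bibitem{GR13}
C.~Garetto and M.~Ruzhansky,
\emph{Weakly hyperbolic equations with non-analytic coefficients and lower order terms},
Math. Ann. \textbf{357} (2013), 401--440.

\bibitem{GR17}
C.~Garetto and M.~Ruzhansky,
\emph{On $C^\infty$ well-posedness of hyperbolic systems with multiplicities},
Ann. Mat. Pura Appl. \textbf{196} (2017), 1819--1834.

\bibitem{Ho}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
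2nd ed., Springer, Berlin, 1990.

\bibitem{KS}
T.~Kinoshita and S.~Spagnolo,
\emph{Hyperbolic equations with non-analytic coefficients},
Math. Ann. \textbf{336} (2006), 551--569.

\bibitem{Pe}
G.~Peyser,
\emph{Energy inequalities for hyperbolic equations in several variables with multiple characteristics and constant coefficients},
Trans. Amer. Math. Soc. \textbf{108} (1963), 478--490.

\bibitem{Ro}
L.~Rodino,
\emph{Linear Partial Differential Operators in Gevrey Spaces},
World Scientific, River Edge, NJ, 1993.

\end{thebibliography}

\end{document}
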